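\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rss}{\mathcal{R}_\rho^{\mathrm{ss}}}
\newcommand{\Vlt}{\mathcal{V}_{\lambda,\tau}}
\newcommand{\GFS}{\Gamma_{F,S}}
\newcommand{\GFv}{\Gamma_{F_v}}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\otL}{\otimes^{\mathbf{L}}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rL}{\mathrm{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
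\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{slogan}{Slogan}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Derived deformation rings and cuspidal homology]{On the action of characteristic 0 derived deformation rings on cuspidal homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Molin on cohomological cusp forms for $\GL_n$ over a CM field. Under Taylor--Wiles and genericity hypotheses, the homotopy ring of the potentially semistable derived deformation ring is the exterior algebra on the dual adjoint Selmer group, and it acts freely on the corresponding $p$-adic homology. In our proof no derived ring is patched or reduced modulo $p$. The derived ring is recognised from its tangent complex, and patching serves only to show that one classical tangent space vanishes. Three of the seven original hypotheses are not needed.
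\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In the Langlands programme, one expects the homology of an arithmetic manifold to be a module over the functions on a space of Galois representations. A system of Hecke eigenvalues usually occurs in several degrees, and a ring of functions that moves classes between these degrees has to be derived. Molin \cite{Mol26} recently proved a theorem of this kind for $\GL_n$ over CM fields, with coefficients in a $p$-adic field. We give a short proof of it, guided by the following principle.

\begin{slogan}
In characteristic $0$, the derived deformation ring of a rigid, generic Galois representation is a free algebra. Both the ring and its free modules are therefore classified by dimensions.
\end{slogan}

Let $F$ be a CM field and $\Pi$ a regular algebraic cuspidal automorphic representation of $\GL_n(\A_F)$ of weight $\lambda$. After choosing $\iota\colon\overline{\Q}_p\cong\mathbb{C}$, we have a Galois representation $\rho\colon\GFS\to\GL_n(E)$ over a finite extension $E/\Q_p$ \cite{HLTT16,Sch15}. The $\Pi$-part of the homology of a locally symmetric space $X_K$ for $\GL_n/F$ lies in degrees $[q_0,q_0+l_0]$, where
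\[
q_0=[F^+:\Q]\,n(n-1)/2,\qquad l_0=[F^+:\Q]\,n-1,
\]
and its Betti numbers are proportional to the binomial coefficients $\binom{l_0}{i}$. Write $V$ for the dual adjoint Bloch--Kato Selmer group of $\rho$, which should have dimension $l_0$. Venkatesh's conjectures have the following $p$-adic consequence.

\begin{conjecture}[cf.\ \cite{PV21}]
The exterior algebra $\bigwedge V$ acts on $H_*(X_K,\mathcal{V}_\lambda)_\Pi$, making it a free graded module.
\end{conjecture}

Galatius and Venkatesh \cite{GV18} proposed to find this algebra in the homotopy of a derived deformation ring. Zhu's construction \cite{Zhu25} makes sense of such rings in characteristic $0$. In particular, there is an animated $E$-algebra $\Rss$ classifying the deformations of $\rho$ that are potentially semistable above $p$.

\begin{theorem}[Theorem~\ref{thm_main}]
Under Taylor--Wiles and genericity hypotheses on $\rho$, the graded algebra $\pi_*(\Rss)$ is canonically $\bigwedge V$. Moreover, $\Rss$ acts on the complex computing the $\Pi$-part of the homology of $X_K$, and this homology is free over $\pi_*(\Rss)$.
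\end{theorem}

This is \cite[Thm.~4.0.1]{Mol26}, with fewer hypotheses. Earlier, Galatius and Venkatesh obtained an integral version in the Fontaine--Laffaille range, conditionally on conjectures about torsion classes. Hansen and Thorne \cite{HT17} obtained an action of $\bigwedge V$ from the eigenvariety, under a conjecture on its dimension.

Molin's proof adapts that of \cite{GV18}. It maps the derived deformation ring of $\rhobar$ to a sequence of derived tensor products of artinian rings, bounds the failure of surjectivity on obstruction groups uniformly along the sequence, and passes to a limit by a compactness argument on homotopy classes. To return to $\rho$, it develops integral models of artinian animated algebras and a derived form of Kisin's description of generic fibres. The classical patching argument of A'Campo \cite{AC24}, which gives $H^1_g(\GFS,\ad\rho)=0$, is a further input.

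Our observation is that none of these derived comparisons is needed. The proof has three steps.
\begin{enumerate}
\item Poitou--Tate duality over $E$ shows that the tangent complex of $\Rss$ has cohomology $H^1_g(\GFS,\ad\rho)$ in degree $0$, has $V^\vee$ in degree $1$, and has no other cohomology.
\item The group $H^1_g(\GFS,\ad\rho)$ vanishes. The Hurewicz theorem then gives $\Rss\simeq\Sym(V[1])$, with $\dim V=l_0$.
\item The free $\Rss$-module on the homology in degree $q_0$ has the same Betti numbers as the whole homology. Over a field, complexes with the same Betti numbers are equivalent, and an equivalence transports the action.
\end{enumerate}

The arithmetic lies in the vanishing in (2), so we prove it, starting from the known Galois representations attached to torsion classes. The method there is not new. It is that of Calegari--Geraghty \cite{CG18}, with Allen's use of genericity \cite{All16}, A'Campo's treatment of nilpotent ideals \cite{AC24}, Scholze's ultrafilters \cite{Sch18}, and a count of lengths in the manner of Newton--Thorne \cite{NT23}. Vanishing theorems without residual hypotheses are proved in \cite{AHTW26}. The passage from vanishing to the shape of $\pi_*(\Rss)$ also occurs in \cite[\S3.7]{Mol26}.

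Step (3) involves a choice, as does Molin's construction \cite[Rem.~4.0.3]{Mol26}. The theorem asserts the existence of a free action, and we do not claim to single out a canonical one. We do show that all free actions are conjugate, so that every construction yields the same $\Rss$-module up to equivalence. The description of $\Rss$ as a derived tensor product of patched rings is recovered in Remark~\ref{rmk_patched}.

\subsection*{Outline}
Section~\ref{sec_prelim} contains the Betti numbers, two lemmas on animated algebras, and the dimension formula for Selmer groups. The tangent complex is computed in Section~\ref{sec_ddt}. In Section~\ref{sec_main} we state the theorem in full, prove the vanishing, and conclude.

\subsection*{Notation and conventions}
CM fields are totally imaginary, $F^+\subset F$ is the maximal totally real subfield, and $f=[F^+:\Q]$. The field $E$ has integers $\cO$, uniformiser $\varpi$ and residue field $k$, and $\cO_r=\cO/\varpi^r$. We take $E$ large enough to contain all embeddings of $F$ and to define all representations considered, and $k$ large enough to contain the eigenvalues of every element of the image of $\rhobar$.

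The finite set $S$ of finite places contains the set $S_p$ of places above $p$ and the places where $\Pi$ ramifies. We fix an integral model $\xi\colon\GFS\to\GL_n(\cO)$ of $\rho$, with reduction $\rhobar$. We put $W=\ad\rho$ and $W_r=\ad\xi\otimes_\cO\cO_r$; the trace form identifies each with its dual. A subscript $v$ on a representation or cochain denotes restriction to $\GFv$. The symbol $\len$ means length for torsion $\cO$-modules and dimension for $E$-vector spaces, and $h^i=\len H^i$.

\section{Preliminaries}\label{sec_prelim}

From now on we assume that $\rhobar$ is absolutely irreducible and decomposed generic \cite[Def.~4.3.1]{ACC23}. We also assume that $\WD(\rho_v)$ is \emph{generic} for every $v\in S$, meaning that it has no non-zero morphism to $\WD(\rho_v)(1)$. By \cite[Thm.~1.1]{Hev24}, for $v\in S_p$ the representation $\rho_v$ is de Rham, with the distinct Hodge--Tate weights prescribed by $\lambda$, and inertia acts on $\WD(\rho_v)$ as it does on the Langlands parameter of $\Pi_v$.

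\subsection{Locally symmetric spaces}
Let $K=\prod_vK_v\subset\prod_v\GL_n(\cO_{F_v})$ be a neat open subgroup, with $K_v$ maximal for $v\notin S$. Let $\tau$ be the inertial type of $\Pi$ above $p$. On $X_K$ we have the $\cO$-local system $\Vlt^\circ=\mathcal{V}_\lambda^\circ\otimes\sigma^\circ(\tau)$ of \cite[\S2]{Hev24}, where $\sigma^\circ(\tau)$ is a lattice in the smooth representation $\sigma(\tau)$ of $\prod_{v\mid p}\GL_n(\cO_{F_v})$ attached to $\tau$. We put $\Vlt=\Vlt^\circ[1/p]$.

Let $\theta\colon\mathbb{T}^S\to\cO$ be the character of the spherical Hecke algebra defined by $\Pi$. Let $\fp$ be its kernel and $\fm$ the maximal ideal containing $\fp$. Put
\[
C_\fm=\RHom_\cO\big(R\Gamma(X_K,\Vlt^\circ)_\fm,\cO\big),\qquad
C_\Pi=\RHom_E\big(R\Gamma(X_K,\Vlt)_\fp,E\big).
\]
Thus $C_\Pi=(C_\fm)_\fp$, and its homology is $H_*(X_K,\Vlt)_\Pi$.

\begin{proposition}[Franke, Clozel]\label{prop_betti}
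The algebra $\mathbb{T}^S[1/p]$ acts semisimply on $H_*(C_\fm)[1/p]$, and for every $i\in\Z$,
\[
\dim H_{q_0+i}(C_\Pi)=\binom{l_0}{i}\dim H_{q_0}(C_\Pi).
\]
If $K_v$ is small enough for all $v\in S\setminus S_p$, then $C_\Pi\neq0$.
\end{proposition}

\begin{proof}
As $\rhobar$ is absolutely irreducible, Franke's theorem \cite{Fra98} shows that the characteristic $0$ cohomology localised at $\fm$ is cuspidal; see \cite[Thm.~2.4.10]{ACC23} and its proof. To include $\sigma(\tau)$, apply this at an open normal subgroup of $K$ acting trivially on $\sigma(\tau)$, and take invariants. Cuspidal cohomology is semisimple. By strong multiplicity one, its $\Pi$-part becomes, over $\mathbb{C}$,
\[
(\Pi^\infty\otimes\sigma(\tau))^K\otimes H^*(\mathfrak{g},K_\infty\mathbb{R}_{>0};\Pi_\infty\otimes V_\lambda).
\]
The first factor is non-zero for small tame level, by the choice of $\tau$. The second has Poincar\'e polynomial $t^{q_0}(1+t)^{l_0}$ by \cite[Lem.~3.14]{Clo90}.
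\end{proof}

\subsection{Animated algebras}
For an augmented animated $E$-algebra $\cR$ and $i\geq0$, put
\[
\rT^i(\cR)=\pi_0\Map_{/E}(\cR,E\oplus E[i])=\pi_i(\rL_{\cR/E}\otL_\cR E)^\vee,
\]
where $\rL$ is the cotangent complex. We use the Hurewicz theorem \cite[Thm.~7.4.3.1]{Lur17} in the following form. Let $A\to B$ be a map of animated $E$-algebras with $\pi_0(A)=\pi_0(B)=E$, whose cofibre $B/A$ has no homotopy in degrees less than $m$, where $m\geq1$. Then there is a natural isomorphism
\begin{equation}\label{eq_hurewicz}
\pi_m(B/A)\cong\pi_m(\rL_{B/A}\otL_BE).
\end{equation}

\begin{lemma}\label{lem_freealgebra}
Let $\cR$ be an augmented animated $E$-algebra with $\pi_0(\cR)$ local and noetherian. Suppose that $\rT^1(\cR)$ is finite-dimensional and that $\rT^i(\cR)=0$ for $i\neq1$. Put $U=\rT^1(\cR)^\vee$. Then $\cR\simeq\Sym(U[1])$, and there is a canonical isomorphism of graded algebras $\pi_*(\cR)\cong\bigwedge U$.
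\end{lemma}

\begin{proof}
Since $\rT^0(\cR)=0$, Nakayama's lemma gives $\pi_0(\cR)=E$. Applying \eqref{eq_hurewicz} to $E\to\cR$ identifies $\pi_1(\cR)$ canonically with $U$. This defines a map from the free algebra $A=\Sym(U[1])$ to $\cR$ which is the identity on $\pi_1$. The induced map
\[
U[1]=\rL_{A/E}\otL_AE\to\rL_{\cR/E}\otL_\cR E
\]
is bijective on $\pi_1$, and both sides are concentrated in degree $1$. Hence $\rL_{\cR/A}\otL_\cR E=0$. By \eqref{eq_hurewicz}, the cofibre $\cR/A$ has no lowest non-zero homotopy group, so $A\simeq\cR$. In characteristic $0$ we have $\pi_*(A)=\bigwedge U$. Thus multiplication $\bigwedge\pi_1(\cR)\to\pi_*(\cR)$ is bijective.
\end{proof}

\begin{lemma}\label{lem_freemodule}
Let $\cR$ be as in Lemma~\ref{lem_freealgebra}, with $\dim U=l$. Let $C$ be a complex of $E$-vector spaces with $\dim H_{q_0+i}(C)=\binom{l}{i}\dim H_{q_0}(C)<\infty$ for all $i\in\Z$. Then $C$ has an $\cR$-module structure for which $H_*(C)$ is a free graded $\pi_*(\cR)$-module. Any two such structures are conjugate under an automorphism of $C$ that is the identity on $H_{q_0}(C)$.
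\end{lemma}

\begin{proof}
Consider the $\cR$-module $P=\cR\otimes_EH_{q_0}(C)[q_0]$. Its homology is free over $\pi_*(\cR)=\bigwedge U$ and has the same dimension as that of $C$ in each degree. A complex of vector spaces is equivalent to its homology. So there is an equivalence of complexes $P\simeq C$ that is the identity on $H_{q_0}$, and we transport the module structure along it.

Conversely, suppose that $C$ is an $\cR$-module with free homology. A basis element of degree $j$ contributes to degrees $j$ and $j+l$, which forces $j=q_0$. The action map $P\to C$ is therefore an equivalence of $\cR$-modules, and it is the identity on $H_{q_0}$. Comparing these equivalences for two module structures gives the last claim.
\end{proof}

\subsection{Bloch--Kato Selmer groups}\label{ssec_selmer}
Let $L_v\subseteq H^1(\GFv,W)$ be the subspace $H^1_g$ of de Rham classes if $v\in S_p$, and the whole group if $v\in S\setminus S_p$. Let $L_v^\perp$ be its annihilator under local duality. The \emph{adjoint Selmer group} and the \emph{dual adjoint Selmer group} are
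\begin{align*}
H^1_g(\GFS,W)&=\{c\in H^1(\GFS,W): c_v\in L_v\text{ for all }v\in S\},\\
V&=\{c\in H^1(\GFS,W(1)): c_v\in L_v^\perp\text{ for all }v\in S\}.
\end{align*}

We recall the Greenberg--Wiles formula \cite[(8.7.9)]{NSW08}. Let $S'\supseteq S$ be finite, and let $X$ be a self-dual $\Gamma_{F,S'}$-module, of finite length over $\cO$ or of finite dimension over $E$. For local conditions $\mathcal{L}=(\mathcal{L}_v)_{v\in S'}$, the lengths of the Selmer and dual Selmer groups satisfy
\begin{equation}\label{eq_GW}
h^1_{\mathcal{L}}(X)-h^1_{\mathcal{L}^\perp}(X(1))=h^0(X)-h^0(X(1))-f\len X+\sum_{v\in S'}\big(\len\mathcal{L}_v-h^0(\GFv,X)\big).
\end{equation}

\begin{proposition}\label{prop_selmer}
For $v\in S$ we have $H^0(\GFv,W(1))=H^2(\GFv,W)=0$ and $L_v=H^1_f(\GFv,W)$. Moreover,
\[
\sum_{v\in S}\big(\dim L_v-h^0(\GFv,W)\big)=fn(n-1),\qquad \dim V=l_0+\dim H^1_g(\GFS,W).
\]
\end{proposition}

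\begin{proof}
A non-zero map $\rho_v\to\rho_v(1)$ would contradict genericity. So $H^0(\GFv,W(1))$ vanishes, as does its dual $H^2(\GFv,W)$. For $v\nmid p$, the Euler characteristic formula now gives $h^1(\GFv,W)=h^0(\GFv,W)=\dim H^1_f(\GFv,W)$. For $v\mid p$, genericity gives $H^1_g=H^1_f$ \cite[Rem.~1.2.9]{All16}. Since the Hodge--Tate weights are distinct, \cite[Cor.~3.8.4]{BK90} yields
\[
\dim L_v-h^0(\GFv,W)=\dim_ED_{\mathrm{dR}}(W)/\mathrm{Fil}^0=[F_v:\Q_p]\,n(n-1)/2.
\]
Summing gives the first formula. For $X=W$, the right side of \eqref{eq_GW} is then $1-fn^2+fn(n-1)=-l_0$.
\end{proof}

\begin{remark}\label{rmk_notation}
By \cite[Prop.~3.8]{BK90}, it follows that $V=H^1_f(\GFS,\ad\rho(1))$. In \cite{Mol26} the dual Selmer group is written $H^1_g(\GFS,\ad\rho(1))$. That symbol must be read as $V$, which is how it is used in the duality arguments of \cite[\S\S2.3--2.4]{Mol26}. Imposing the de Rham condition on $W(1)$ itself would give a group that is too large: for $n=1$, it would replace the units of $F$ by the $p$-units.
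\end{remark}

\section{Derived deformation theory}\label{sec_ddt}

\subsection{Local deformation rings}
For $v\in S\setminus S_p$, let $R_v$ be the universal lifting ring of $\rhobar_v$. Above $p$ we use the following rings.

\begin{theorem}[{\cite[Thm.~2.7.6]{Kis08}, \cite[Thm.~D]{All16}}]\label{thm_kisin}
Let $v\in S_p$. The universal lifting ring of $\rhobar_v$ has an $\cO$-flat, conjugation-invariant quotient $R_v$ whose points in finite local $E$-algebras are exactly the potentially semistable lifts with the Hodge type and inertial type of $\rho_v$, with no condition on monodromy. As $\WD(\rho_v)$ is generic, the completion $R^{\lambda_v}_{\rho_v}$ of $R_v[1/p]$ at $\rho_v$ is a power series ring over $E$.
\end{theorem}

For $v\in S$, let $Z_v\subseteq Z^1(\GFv,W)$ be the preimage of $L_v$. This is the tangent space of $R_v[1/p]$ at $\rho_v$, because for $v\mid p$ a de Rham lift to $E[\epsilon]$ has the same Hodge and inertial types as $\rho_v$. We have
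\begin{equation}\label{eq_Zv}
\dim Z_v=n^2+\dim L_v-h^0(\GFv,W).
\end{equation}

\subsection{Derived deformation functors}
We recall the definition of the ring in Molin's theorem. All functors are defined on artinian animated $E$-algebras with residue field $E$. For $\Gamma=\GFS$ or $\GFv$, let $\cD^\square_\Gamma$ be the formal neighbourhood of $\rho|_\Gamma$ in Zhu's derived moduli space of framed, strongly continuous representations \cite[\S2.4]{Zhu25}. Its tangent complex is, naturally in $\Gamma$, the complex of continuous cochains
\begin{equation}\label{eq_zhu}
C^1(\Gamma,W)\to C^2(\Gamma,W)\to C^3(\Gamma,W)\to\cdots,
\end{equation}
with $C^1$ in degree $0$ \cite[Prop.~2.59]{Zhu25}.

For $v\in S_p$, let $\cD_v\to\cD^\square_{\GFv}$ be represented by $R^{\lambda_v}_{\rho_v}$ with its universal lift. For $v\in S\setminus S_p$, let $\cD_v=\cD^\square_{\GFv}$. Form the homotopy fibre product and the homotopy quotient by conjugation
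\[
\cD^{\square,\mathrm{ss}}=\cD^\square_{\GFS}\times_{\prod_{v\in S}\cD^\square_{\GFv}}\prod_{v\in S}\cD_v,\qquad
\cD^{\mathrm{ss}}=\cD^{\square,\mathrm{ss}}/\widehat{\PGL}_n.
\]
The ring $\Rss$ is the complete noetherian local animated $E$-algebra representing $\cD^{\mathrm{ss}}$. It exists by Lurie's criterion \cite[Cor.~6.2.14]{Lur04}: the functor is formally cohesive, and its tangent cohomology is finite-dimensional in each degree (see below) and zero in negative degrees (as $\rho$ is absolutely irreducible).

\subsection{The tangent complex}
Let $H^*_c(W)$ be the cohomology of the complex
\[
C^j_c=C^j(\GFS,W)\oplus\bigoplus_{v\in S}C^{j-1}(\GFv,W),\qquad d\big(a,(b_v)\big)=\big(da,(a_v-db_v)\big).
\]
Poitou--Tate duality \cite[\S5.4]{Nek06} gives canonical isomorphisms $H^j_c(W)\cong H^{3-j}(\GFS,W(1))^\vee$. Under these and local duality, the map
\[
\partial\colon\bigoplus_{v\in S}H^1(\GFv,W)\to H^2_c(W),\qquad (b_v)\mapsto\big(0,(b_v)\big),
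\]
is, up to sign, the transpose of restriction.

\begin{proposition}\label{prop_tangent}
We have canonical isomorphisms $\rT^0(\Rss)\cong H^1_g(\GFS,W)$ and $\rT^1(\Rss)\cong V^\vee$. For $i\geq2$, $\rT^i(\Rss)=0$.
\end{proposition}

\begin{proof}
The tangent complex of $\cD_v$ is $Z_v$, placed in degree $0$. For $v\mid p$ this follows from Theorem~\ref{thm_kisin}. For $v\nmid p$ it follows from \eqref{eq_zhu} and the vanishing of $H^j(\GFv,W)$ for $j\geq2$. The tangent complex of $\cD^{\square,\mathrm{ss}}$ is therefore
\[
C^1(\GFS,W)\oplus\bigoplus_{v\in S}Z_v\to C^2_c\to C^3_c\to\cdots,
\]
starting in degree $0$, with first map $(a,(z_v))\mapsto(da,(a_v-z_v))$.

The group $\rT^i(\Rss)$ is the set of orbits of $\pi_0\widehat{\PGL}_n(E\oplus E[i])$ on the $i$th cohomology of this complex. For $i=0$ the action adds coboundaries, and we obtain $H^1_g(\GFS,W)$. For $i\geq1$ the acting group is trivial. Since $Z_v$ contains the coboundaries, the image of the first map is $dC^1_c+\bigoplus_vZ_v$. Hence
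\[
\rT^1(\Rss)=H^2_c(W)\big/\partial\Big(\bigoplus_{v\in S}L_v\Big),\qquad \rT^i(\Rss)=H^{i+1}_c(W)\quad(i\geq2).
\]
The dual of the first group consists of the classes in $H^1(\GFS,W(1))$ orthogonal to every $L_v$, so it is $V$. The second group is dual to $H^{2-i}(\GFS,W(1))$, which vanishes by Proposition~\ref{prop_selmer}.
\end{proof}

\section{Patching and Venkatesh's conjecture}\label{sec_main}

We can now state the theorem in full.

\begin{theorem}\label{thm_main}
Let $F$ be a CM field and $\Pi$ a regular algebraic cuspidal automorphic representation of $\GL_n(\A_F)$, with weight $\lambda$, inertial type $\tau$ above $p$, and Galois representation $\rho\colon\GFS\to\GL_n(E)$. Assume that:
\begin{enumerate}
\item $p\nmid2n$;
\item $\zeta_p\notin F$ and $\rhobar(\Gamma_{F(\zeta_{p^\infty})})$ is enormous;
\item $\rhobar$ is absolutely irreducible and decomposed generic;
\item $\WD(\rho_v)$ is generic for all $v\in S$.
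\end{enumerate}
Let $V$ be the dual adjoint Selmer group. Then the following hold.
\begin{enumerate}
\item[(i)] There is a canonical isomorphism of graded algebras $\pi_*(\Rss)\cong\bigwedge V$, and $\dim V=l_0$.
\item[(ii)] The ring $\Rss$ acts on $R\Gamma(X_K,\Vlt)_\fp$, equivalently on its dual $C_\Pi$, in such a way that $H_*(X_K,\Vlt)_\Pi$ is a free graded $\pi_*(\Rss)$-module.
\item[(iii)] Any two actions as in (ii) are conjugate under an automorphism of $C_\Pi$ that is the identity on $H_{q_0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (i) and (ii) give \cite[Thm.~4.0.1]{Mol26}; see Remark~\ref{rmk_notation} for the notation. That theorem also assumes that $\Pi$ is tempered almost everywhere, that $p$ splits in an imaginary quadratic subfield of $F$, and an inequality on the local degrees of $F^+$ above $p$. Temperedness plays no role in our proof. The other two assumptions are removed by base change, which is possible because we use patching only for a vanishing statement. The proof applies equally with $\mathcal{V}_\lambda$ in place of $\Vlt$ in (ii) and (iii).
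\end{remark}

We assume (1)--(4) for the rest of the article. The one missing ingredient is the following form of A'Campo's theorem.

\begin{theorem}\label{thm_vanishing}
We have $H^1_g(\GFS,W)=0$.
\end{theorem}

\subsection{Taylor--Wiles primes}
Put $F_\infty=F(\zeta_{p^\infty})$ and $H=\rhobar(\Gamma_{F_\infty})$. As $p\nmid n$, we have $W_1=k\oplus W_1^0$, where $W_1^0$ is the trace zero part. That $H$ is \emph{enormous} \cite[Def.~6.2.28]{ACC23} gives three properties: $H$ has no non-trivial quotient of $p$-power order; $H^0(H,W_1^0)=H^1(H,W_1^0)=0$; and every simple $k[H]$-submodule of $W_1^0$ contains a non-zero vector fixed by some regular semisimple element of $H$.

\begin{definition}
A \emph{Taylor--Wiles datum of level $N\geq1$} is a finite set $Q$ of places $v\notin S$, each with $F_v=\Q_\ell$ for some prime $\ell\equiv1\bmod p^N$ and with $\rhobar(\Frob_v)$ having distinct eigenvalues, together with an ordering of these eigenvalues.
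\end{definition}

For $v\in Q$, the matrix $\xi(\Frob_v)$ is diagonalisable over $\cO$. In an eigenbasis,
\begin{equation}\label{eq_diag}
H^0(\GFv,W_r(1))=\{\text{diagonal matrices}\}\cong\cO_r^n\qquad(r\leq N).
\end{equation}

\begin{lemma}\label{lem_primes}
Let $q=h^1(\GFS,W_1(1))$. For every $N\geq1$ there is a Taylor--Wiles datum $Q_N$ of level $N$ and cardinality $q$ such that
\[
H^1(\Gamma_{F,S\cup Q_N},W_r(1))\to\bigoplus_{v\in Q_N}H^1(\GFv,W_r(1))
\]
is injective for all $r\leq N$.
\end{lemma}

\begin{proof}
Let $L/F_\infty$ be the extension cut out by $\rhobar$. We have $H^1(H,W_1)=0$ and $W_1^H=k$. The abelian group $\Gal(F_\infty/F)$ acts non-trivially on $k(1)$, so $H^1(\Gal(F_\infty/F),k(1))=0$. By inflation--restriction, $H^1(\Gal(L/F),W_1(1))=0$.

Let $c$ be a cocycle with non-zero class in $H^1(\GFS,W_1(1))$. By the above, the span of $c(\Gamma_L)$ is a non-zero $k[H]$-submodule of $W_1$. It contains either the scalars or a simple submodule of $W_1^0$. In both cases it contains a non-zero vector fixed by a regular semisimple $h\in H$, and so it is not contained in $(h-1)W_1$. Lift $h$ to $\sigma\in\Gamma_{F_\infty}$. Since $c(\gamma\sigma)=c(\gamma)+c(\sigma)$ for $\gamma\in\Gamma_L$, we can choose the lift so that $c(\sigma)\notin(h-1)W_1$.

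The places of degree one over $\Q$ have density one. Chebotarev's theorem, applied to $\sigma$, thus gives infinitely many Taylor--Wiles places of level $N$ at which $c$ is non-trivial. Hence we can choose $q$ such places that together detect all of $H^1(\GFS,W_1(1))$. A class trivial at $Q_N$ is unramified there, so this settles the case $r=1$.

For $1<r\leq N$, use the sequence $0\to W_{r-1}\to W_r\to W_1\to0$. A class trivial at $Q_N$ has zero image in the cohomology of $W_1(1)$, so it comes from a class $c'$ with coefficients in $W_{r-1}(1)$. For $v\in Q_N$, the map $H^0(\GFv,W_r(1))\to H^0(\GFv,W_1(1))$ is onto by \eqref{eq_diag}. So $H^1(\GFv,W_{r-1}(1))$ injects into $H^1(\GFv,W_r(1))$. Thus $c'$ is trivial at $Q_N$, and it vanishes by induction.
\end{proof}

Let $R_Q$ be the classical ring classifying deformations of $\rhobar$ that are unramified outside $S\cup Q$ and define points of $R_v$ for $v\in S_p$. The lift $\xi$ gives augmentations $R_Q\to\cO$ and $R_v\to\cO$. For a complete noetherian local $\cO$-algebra $A$ with an augmentation of kernel $\mathfrak{q}$, put
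\[
t_r(A)=\Der_\cO(A,\cO_r)=\Hom_\cO(\mathfrak{q}/\mathfrak{q}^2,\cO_r).
\]
By the Leibniz rule, these derivations factor through $A/\fm_A^{r+1}$. If $e(A)$ denotes the dimension of the tangent space of $A[1/p]$ at $\mathfrak{q}$, then
\begin{equation}\label{eq_length}
\len t_r(A)=r\,e(A)+O(1)\qquad(r\to\infty).
\end{equation}

\begin{proposition}\label{prop_count}
There is a constant $c_0$ such that $\len t_r(R_{Q_N})\leq r(nq-l_0)+c_0$ whenever $1\leq r\leq N$.
\end{proposition}

\begin{proof}
The module $t_r(R_{Q_N})$ is a Selmer group in $H^1(\Gamma_{F,S\cup Q_N},W_r)$. It has no condition at $Q_N$, and its condition at $v\in S$ is the image of $t_r(R_v)\subseteq Z^1(\GFv,W_r)$. The dual Selmer group is zero by Lemma~\ref{lem_primes}. We evaluate the right side of \eqref{eq_GW}.

For $v\in S$, the module $t_r(R_v)$ contains the coboundaries, so the local term is $\len t_r(R_v)-rn^2$. By \eqref{eq_length}, \eqref{eq_Zv} and Proposition~\ref{prop_selmer}, these terms sum to $rfn(n-1)+O(1)$, with an error that does not involve $N$. For $v\in Q_N$, the local term is $h^2(\GFv,W_r)=rn$, by the Euler characteristic formula, local duality and \eqref{eq_diag}. Finally, $h^0(W_r)=r$. The total is at most
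\[
r-rfn^2+rfn(n-1)+rnq+O(1)=r(nq-l_0)+O(1).\qedhere
\]
\end{proof}

\subsection{Patching}\label{ssec_patching}
We first arrange the hypotheses under which local-global compatibility is known for torsion classes.

\begin{lemma}\label{lem_basechange}
It suffices to prove Theorem~\ref{thm_vanishing} when the following hold:
\begin{enumerate}
\item[(a)] $p$ splits in an imaginary quadratic subfield of $F$;
\item[(b)] for each place $\bar v\mid p$ of $F^+$ there is another place $\bar v'\mid p$ such that the local degrees of the remaining places above $p$ sum to more than $f/2$;
\item[(c)] $S$ consists of all places above a set of rational primes that includes those ramified in $F$;
\item[(d)] $K_v$ is maximal for $v\in S_p$, and $C_\Pi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposed genericity is a local condition at the places above a rational prime split completely in $F$. Let $\Sigma$ consist of such a prime and the primes below $S$. Let $\widetilde{L}$ be the Galois closure over $\Q$ of the field $L$ in the proof of Lemma~\ref{lem_primes}. Choose an imaginary quadratic field $F_0$ and a cyclic quintic field $F_1$, both split completely at $\Sigma$, and each ramified at some prime that is unramified in $\widetilde{L}$. Put $F'=FF_0F_1$, a CM field abelian over $F$, and enlarge $E$ if necessary.

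The field $F_0F_1$ is linearly disjoint from $\widetilde{L}$, and the completions above $\Sigma$ are unchanged. So (1)--(4) hold over $F'$. As $\rho|_{\Gamma_{F'}}$ is irreducible, it is attached to a cuspidal base change of $\Pi$ \cite{AC89}. Condition (a) holds for $F'$. So does (b): since $F_1\subset F'^+$, each $p$-adic place of $F'^+$ has local degree at most $[F'^+:\Q]/5$.

Now enlarge $S$ so that (c) holds and so that there are neat levels which are maximal above $p$. At an added place $v$ the automorphic representation is unramified. Hence $\rho_v$ is unramified, with Frobenius eigenvalues given by the Satake parameters \cite{Var24}. By \cite[Cor.~2.5]{JS81}, no ratio of these equals the norm of $v$, so (4) persists. Proposition~\ref{prop_betti} provides a level satisfying (d). Restriction to $F'$ and enlargement of $S$ are both injective on $H^1_g$, which proves the lemma.
\end{proof}

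Assume (a)--(d) for the rest of this subsection. For a Taylor--Wiles datum $Q$, let $\Delta_Q$ be the maximal $p$-power quotient of $\prod_{v\in Q}(k(v)^\times)^n$. At $v\in Q$ the universal deformation is a sum of $n$ characters. Their restrictions to inertia make $R_Q$ an $\cO[\Delta_Q]$-algebra, whose quotient by the augmentation ideal is $R_\emptyset$ \cite[\S6.2]{ACC23}. Let $T_\emptyset$ be the image of $\mathbb{T}^S$ in $\End_{D(\cO)}(C_\fm)$. We quote the existence and local properties of the Galois representations over Hecke algebras in the following form.

\begin{theorem}[\cite{Sch15,ACC23,Hev24}]\label{thm_input}
There is an integer $\delta$ such that, for every Taylor--Wiles datum $Q$, there exist:
\begin{enumerate}
\item[(i)] a perfect complex $C_Q$ of $\cO[\Delta_Q]$-modules and an equivalence $C_Q\otL_{\cO[\Delta_Q]}\cO\simeq C_\fm$;
\item[(ii)] a commutative $\cO[\Delta_Q]$-subalgebra $T_Q\subseteq\End_{D(\cO[\Delta_Q])}(C_Q)$, which acts on $C_\fm$ through $T_\emptyset$;
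\item[(iii)] an ideal $I_Q\subset T_Q$ with $I_Q^\delta=0$, and a surjection of $\cO[\Delta_Q]$-algebras $R_Q\surj T_Q/I_Q$.
\end{enumerate}
The induced map $R_Q\to T_\emptyset^{\mathrm{red}}$ factors through a surjection $R_\emptyset\surj T_\emptyset^{\mathrm{red}}$ that is independent of $Q$, and its composite with $\theta$ classifies $\xi$.
\end{theorem}

Here $C_Q$ is the localised homology complex at level $K_1(Q)$, and $T_Q$ is generated by the spherical and diamond operators. Items (i) and (ii) are the Hecke computations of \cite[\S6.5]{ACC23}; see also \cite[Prop.~5.3.3]{AC24}. They take place at $Q$ and do not depend on the coefficients above $p$. The surjection from the unrestricted deformation ring is deduced from \cite[Thms.~2.3.7, 3.1.1]{ACC23} in \cite[Prop.~6.5.11]{ACC23}. Those two theorems concern $\mathcal{V}_\lambda^\circ$ at arbitrary level above $p$. The Hochschild--Serre spectral sequence carries them from a level on which $\sigma(\tau)$ is trivial to $\Vlt^\circ$, multiplying $\delta$ by a constant that depends only on $\dim X_K$. The conditions above $p$ are \cite[Thm.~5.7]{Hev24}, whose local rings are quotients of our $R_v$. The same input is used in \cite[\S4.2]{Mol26}.

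\begin{proposition}\label{prop_patch}
Put $d=nq$ and $\Lambda=E[[Y_1,\dots,Y_d]]$, with maximal ideal $\fa$. There exist a perfect complex $C$ of $\Lambda$-modules, a commutative local $\Lambda$-subalgebra $T\subseteq\End_{D(\Lambda)}(C)$ with a nilpotent ideal $I$, and a complete noetherian local $\Lambda$-algebra $R$ with residue field $E$, such that:
\begin{enumerate}
\item[(i)] $C\otL_\Lambda E\simeq C_\Pi$, and $\fm_T$ kills its homology;
\item[(ii)] there is a surjection of $\Lambda$-algebras $R\surj T/I$;
\item[(iii)] $\dim_E\fm_R/\fm_R^2\leq d-l_0$;
\item[(iv)] $R/\fa R$ surjects onto the completion of $R_\emptyset[1/p]$ at $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter on the positive integers; ``almost all $N$'' refers to it. Let $(A_N)$ be a sequence of non-zero quotients of one power series ring over $\cO$. Write $A^*$ for the ultraproduct, a local ring, and $A_\infty$ for its completion. For each $j$, the finite quotient $A_N/\fm_{A_N}^j$ of the power series ring is the same for almost all $N$, and this common value is $A^*/\fm_{A^*}^j$. So $A_\infty$ is again a quotient of the power series ring, and $A^*\to A_\infty$ is onto.

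\textbf{Step 1: the rings.} The group $\Delta_{Q_N}$ is a product of $d$ cyclic groups of order at least $p^N$. So the rings $\Lambda_N=\cO[\Delta_{Q_N}]$ give $\Lambda_\infty=\cO[[Y_1,\dots,Y_d]]$. By Proposition~\ref{prop_count} with $r=1$, the $R_{Q_N}$ are quotients of one augmented power series ring. They give a $\Lambda_\infty$-algebra $R_\infty$, with a surjection onto $R_\emptyset$ that kills every $Y_i$. For fixed $r$ we have $t_r(R_\infty)\cong t_r(R_{Q_N})$ for almost all $N$. Hence $e(R_\infty)\leq d-l_0$, by Proposition~\ref{prop_count} and \eqref{eq_length}.

\textbf{Step 2: the complexes.} Represent $C_\fm$ and the $C_{Q_N}$ by minimal free complexes. The equivalences in Theorem~\ref{thm_input}(i) are then isomorphisms of complexes, so the ranks do not depend on $N$. The ultraproduct $C^*$ is thus a bounded complex of finite free $\Lambda^*$-modules. Put $C_\infty=C^*\otimes_{\Lambda^*}\Lambda_\infty$, so that $C_\infty\otimes_{\Lambda_\infty}\cO=C_\fm$.

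Chain maps and homotopies pass to the ultraproduct. So the ultraproduct of the $T_{Q_N}$ maps to $\End_{D(\Lambda_\infty)}(C_\infty)$. Its image $T_\infty$ is a finite commutative $\Lambda_\infty$-algebra, and the $I_{Q_N}$ give an ideal $I_\infty$ with $I_\infty^\delta=0$. The ring $T_\infty/I_\infty$ is a quotient of $R^*$. It is therefore local, and it is complete because it is finite over $\Lambda_\infty$. We obtain a surjection of $\Lambda_\infty$-algebras $R_\infty\surj T_\infty/I_\infty$.

A sequence $(t_N)$ acts on $C_\fm$ by the limit of the images of the $t_N$ in the compact ring $T_\emptyset$. This defines $T_\infty\to T_\emptyset$. The induced map $R_\infty\to T_\emptyset^{\mathrm{red}}$ is the surjection through $R_\emptyset$.

\textbf{Step 3: localisation.} The ring $\Lambda$ is the completion of $\Lambda_\infty[1/p]$ at $(Y_1,\dots,Y_d)$. Let $R$ be the completion of $R_\infty[1/p]$ at $\rho$. The finite $\Lambda$-algebra $T_\infty\otimes_{\Lambda_\infty}\Lambda$ is a product of local rings. Let $T$ be the factor corresponding to $\theta$, let $I=I_\infty T$, and let $C$ be the corresponding summand of $C_\infty\otimes_{\Lambda_\infty}\Lambda$ in $D(\Lambda)$. Steps 1 and 2 give (ii)--(iv). As $T_\infty$ surjects onto $T_\emptyset^{\mathrm{red}}$, the summand $C\otL_\Lambda E$ of $C_\fm[1/p]$ is $C_\Pi$. Its homology is killed by $\fm_T$, by the semisimplicity in Proposition~\ref{prop_betti}.
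\end{proof}

The next lemma is due to A'Campo \cite[\S2]{AC24}; see also \cite[\S2]{AHTW26}. In its last step we use Nakayama's lemma and Krull's theorem in place of his cancellation lemma, whose proof he credits to Meir.

\begin{lemma}\label{lem_onto}
In Proposition~\ref{prop_patch}, the map $\Lambda\to R$ is surjective and $R$ is regular of dimension $d-l_0$.
\end{lemma}

\begin{proof}
We recall \cite[Lem.~6.2]{CG18}. For a non-exact complex of finite free $\Lambda$-modules in degrees $[q_0,q_0+l_0]$, the support of the homology has dimension at least $d-l_0$. If equality holds, the homology is concentrated in degree $q_0$ and has depth $d-l_0$.

By (i) and Proposition~\ref{prop_betti}, this applies to a minimal model of $C$. By (ii) and (iii), $\dim T\leq\dim R\leq d-l_0$, so equality holds. Thus $C\simeq M[q_0]$ for a module $M$ of dimension $d-l_0$. As $I$ is nilpotent, the finite $R$-module $\overline{M}=M/IM$ has the same dimension. As $\fm_T$ kills $M/\fa M=H_{q_0}(C_\Pi)$, we have $\fm_R\overline{M}=\fa\overline{M}$.

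Choose $y_1,\dots,y_s\in\fa$ mapping to a basis of the image of $\fa$ in $\fm_R/\fm_R^2$. Then
\[
\fm_R\overline{M}=\fa\overline{M}\subseteq(y_1,\dots,y_s)\overline{M}+\fm_R^2\overline{M}.
\]
Nakayama's lemma gives $\fm_R\overline{M}=(y_1,\dots,y_s)\overline{M}$. So $\overline{M}/(y_1,\dots,y_s)\overline{M}$ has finite length, and Krull's theorem gives
\[
d-l_0=\dim\overline{M}\leq s\leq\dim_E\fm_R/\fm_R^2\leq d-l_0.
\]
Hence $\fa$ surjects onto $\fm_R/\fm_R^2$, and $\Lambda\to R$ is onto. Also $\dim R\geq\dim\overline{M}=\dim_E\fm_R/\fm_R^2$, so $R$ is regular of dimension $d-l_0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_vanishing}]
We may assume (a)--(d) of Lemma~\ref{lem_basechange}. By Lemma~\ref{lem_onto}, $R/\fa R=E$. By Proposition~\ref{prop_patch}(iv), the tangent space of $R_\emptyset[1/p]$ at $\rho$ is then zero.

After scaling, a class in $H^1_g(\GFS,W)$ is represented by a lift of $\xi$ to $\cO[\epsilon]$. This lift satisfies the conditions above $p$, by Theorem~\ref{thm_kisin} and the inclusion $\cO[\epsilon]\subset E[\epsilon]$. It therefore defines a derivation $R_\emptyset\to\cO$. The derivation is zero, and hence so is the class.
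\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We work with the original $F$, $S$ and $K$. By Proposition~\ref{prop_tangent} and Theorem~\ref{thm_vanishing}, we have $\rT^i(\Rss)=0$ for $i\neq1$, and canonically $\rT^1(\Rss)=V^\vee$. Proposition~\ref{prop_selmer} gives $\dim V=l_0$. Lemma~\ref{lem_freealgebra} now proves (i).

By Proposition~\ref{prop_betti}, Lemma~\ref{lem_freemodule} applies to $\Rss$ and $C_\Pi$. It gives an action on $C_\Pi$ with free homology, together with the uniqueness (iii). The dual complex $R\Gamma(X_K,\Vlt)_\fp$ inherits the action, which proves (ii).
\end{proof}

\begin{remark}\label{rmk_patched}
In the setting of \S\ref{ssec_patching}, we also recover the equivalence that derived patching produces in \cite[\S4.4]{Mol26}, here without framing variables. By Lemma~\ref{lem_onto}, the ideal $J=\ker(\Lambda\to R)$ is generated by a regular sequence of length $l_0$. So the cotangent complex of $R\otL_\Lambda E$ at its augmentation is $(J/\fa J)[1]$. By Lemma~\ref{lem_freealgebra}, every linear isomorphism $V\cong J/\fa J$ extends to an equivalence
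\[
\Rss\simeq R\otL_\Lambda E.
\]

Suppose in addition that $JM=0$, as happens if $I=0$. Then $M$ is an $R$-module of maximal depth, hence free, and $C_\Pi\simeq(M\otL_\Lambda E)[q_0]$ is free over $R\otL_\Lambda E$. This is the form in which the action appears in \cite{Mol26}, and it is among those described by Lemma~\ref{lem_freemodule}.

We neither prove nor use the equality $JM=0$. It is not a formal consequence of Proposition~\ref{prop_patch}, as the example $\Lambda=E[[Y]]$, $M=T=\Lambda/Y^2$, $I=(Y)$, $R=E$ shows.
\end{remark}

\end{document}
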